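\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Berk}{\mathbb{P}^{1,\mathrm{an}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[Branch points of Mumford covers]{Branch points of Mumford covers of the projective line: the conjecture of Gerritzen and van der Put to all orders}
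\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete algebraically closed field with a non-archimedean valuation $v$, and let $G<\PGL_2(K)$ be a finitely generated discontinuous group with quotient curve $\proj^1$. Gerritzen and van der Put conjectured, for the groups attached to hyperelliptic curves, that the fixed points of the generators and the branch points span the same tree. Yelton proved a corrected, metric form of this for cyclic covers of prime degree. We extend his theorem to Galois covers with any group, and we then compare the points themselves to arbitrary precision. Suppose that the fixed points of two such groups are equivariantly congruent to exact order $t>0$. In the tame case we show that the branch points are congruent to exact order $t$. In the wild $p$-adic case, for $t>\frac{v(p)}{p-1}$, their order of congruence lies between $t$ and $t+\nu$, where $\nu$ is the largest valuation of the order of a finite subgroup. Both bounds and the threshold are sharp. For free products of cyclic groups we compute this order exactly, and we show that the map from fixed points to branch points is an explicit Kummer covering followed by an isometry.
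\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A Mumford curve which is a Galois cover of the projective line comes with two configurations of points: the branch points of the cover, and the fixed points of the group which uniformizes it. Infinite products lead from the second configuration to the first. This paper determines how much precision is kept in that passage.

\subsection{Background on uniformization}\label{sec background}

We let $K$ be an algebraically closed field, of any characteristic, which is complete for a nontrivial valuation $v:K^\times\to\rr$. Its residue field is $k$, and $p$ denotes the characteristic of $k$ when this is positive. We identify $\proj^1(K)$ with the points of Type I in the Berkovich line $\Berk$. We write $\delta$ for the hyperbolic metric, $[\eta,\eta']$ for the path joining two points, and $\Sigma_A$ for the convex hull of a set $A\subset\proj^1(K)$. Cross-ratios are normalized as
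\[
(a,b;c,d)=\frac{(a-c)(b-d)}{(a-d)(b-c)}.
\]

A subgroup $G<\PGL_2(K)$ is \emph{discontinuous} if all of its orbits in $\proj^1(K)$ have compact closure and some point is not a limit point. We use the following standard facts about a finitely generated discontinuous group; see \cite[Chapters I--III]{GvdP}, \cite[\S4.4]{Ber} and \cite{PT}. The limit set $\mathcal L\subset\proj^1(K)$ is compact, and it is the set of accumulation points of the orbit of any point of $\proj^1(K)\smallsetminus\mathcal L$. The space $\Omega=\Berk\smallsetminus\mathcal L$ is connected, and each of its compact subsets meets only finitely many of its own translates. The quotient $\Omega/G$ is a smooth projective curve. The fibers of $\pi:\Omega\to\Omega/G$ are the orbits, and the ramification index at $a\in\Omega(K)$ is the order of the stabilizer $G_a$. We let $R\subset\Omega(K)$ be the set of points with nontrivial stabilizer, so that $\B=\pi(R)$ is the finite set of branch points.

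\begin{dfn}\label{dfn optimal}
A \emph{uniformizing group} is a finitely generated discontinuous group $G$ with $\Omega/G\cong\Berk$ and $\#\B\geq3$. A \emph{transversal} is a subset $S\subset R$ which $\pi$ maps bijectively to $\B$. It is \emph{optimal} if, for every $\eta\in\Sigma_S$, distinct directions of $\Sigma_S$ at $\eta$ lie in distinct $G_\eta$-orbits.
\end{dfn}

Every Galois cover of $\proj^1$ by a Mumford curve of genus $\geq2$ with at least three branch points gives such a group, formed by the lifts of its deck transformations.

\subsection{Previous results}\label{sec previous}

Gerritzen and van der Put \cite[p.~282]{GvdP} considered free products of involutions in residue characteristic $\neq2$. They conjectured that the set $S$ of fixed points of the generators has the same position as $\B$, meaning that $\Sigma_S$ and $\Sigma_\B$ are isomorphic as labeled trees. Kadziela \cite{Kad} proved a special case. Yelton \cite[\S2.3]{Y2} found a counterexample to the general statement and proved it for the sets which are optimal in the sense of \cite{Y1}. His main result \cite[Theorem 1.3]{Y2} concerns free products of cyclic groups of one prime order $n\neq\operatorname{char}K$. It gives a homeomorphism $\Sigma_S\to\Sigma_\B$ which multiplies lengths by $n$ within distance $\frac{v(n)}{n-1}$ of the axes of the generators and preserves them elsewhere. In \cite{Y3} he characterized the branch sets which occur. Cyclic covers of composite degree were studied earlier by Bradley \cite{Bra}.

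The strongest later result that we know of is due to van der Put and Top \cite{vdPT}. For involutions in residue characteristic $\neq2$, and for each position, they show that $S\mapsto\B$ is an \'etale Galois covering of rigid spaces whose group is a power of $\{\pm1\}$. In the same setting, and under conditions on the position, Kaya, Masdeu, M\"uller and van der Put \cite{KMMP} invert this map numerically by Hensel lifting.

\subsection{Our main results}\label{sec results}

We first remove the restrictions on the group and on the characteristic from Yelton's theorem, and we add the leading terms of the cross-ratios to its conclusion.

\begin{thm}[tree version]\label{thm tree}
Let $G$ be a uniformizing group.
\begin{enumerate}[(a)]
\item Optimal transversals exist. A transversal $S$ is optimal if and only if $\pi$ is injective on $\Sigma_S$, and then $\pi:\Sigma_S\to\Sigma_\B$ is a homeomorphism.
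\item For all $\eta,\eta'\in\Sigma_R\smallsetminus R$ we have
\[
\delta(\pi\eta,\pi\eta')=\min_{\gamma\in G}\int_{[\eta,\gamma\eta']}\#G_x\,dx .
\]
If $\eta,\eta'\in\Sigma_S$ with $S$ optimal, the minimum is attained at $\gamma=1$.
\item Let $S$ be optimal. The set $E=\bigcup_{\eta\in\Sigma_S}G_\eta$ is finite, and for distinct $a,b,c,d\in S$ we have
\[
(\pi a,\pi b;\pi c,\pi d)=(1+\varepsilon)\prod_{\gamma\in E}(a,b;\gamma c,\gamma d),\qquad v(\varepsilon)\geq\inf_{\gamma\notin E}\delta(\Sigma_S,\gamma\Sigma_S)>0.
\]
\end{enumerate}
\end{thm}

The tree $\Sigma_R$ is essentially the one studied by Kato \cite{Kato}, and (b) reflects the principle that an analytic map expands lengths by its local degree \cite[Chapter 9]{BR}. The main novelty of this paper lies in the next two theorems. A metric tree records only the valuations of cross-ratios, and the following notion measures agreement beyond that.

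\begin{dfn}\label{dfn order}
Let $f:A\to A'$ be a bijection between subsets of $\proj^1(K)$ with at least three elements. Its \emph{order} is
\[
\ord(f)=\max\Big\{0,\ \inf v\Big(\frac{(fa,fb;fc,fd)}{(a,b;c,d)}-1\Big)\Big\}\in[0,\infty],
\]
the infimum being over distinct $a,b,c,d\in A$. We write $\ord(A,A')$ when $f$ is understood.
\end{dfn}

Thus the order is infinite exactly when $f$ is induced by an element of $\PGL_2(K)$. For a uniformizing group $G$, put
\[
\nu=\max\{v(\#F)\mid F<G\text{ finite}\}.
\]
This is finite unless the characteristic of $K$ divides some $\#F$. We call $G$ \emph{tame} if $\nu=0$. We set $r=0$ if $G$ is tame and $r=\frac{v(p)}{p-1}$ if $0<\nu<\infty$.

\begin{thm}[congruence version]\label{thm main}
Let $\rho:G\to G'$ be an isomorphism of uniformizing groups with $\nu<\infty$. Let $f:R\to R'$ be a $\rho$-equivariant bijection, and use it to match $\B$ with $\B'$. Suppose that $t:=\ord(f)>r$.
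\begin{enumerate}[(a)]
\item We have
\[
t\leq\ord(\B,\B')\leq t+\nu .
\]
\item Let $S$ be an optimal transversal. Then $t$ is the order of the restriction of $f$ to the finite set $ES=\bigcup_{\gamma\in E}\gamma S$. If $G$ is tame, then
\[
\ord(S,f(S))=t=\ord(\B,\B').
\]
\end{enumerate}
\end{thm}

Both bounds in (a) are attained, and the upper bound can fail at $t=r$; see Remark \ref{rmk sharp}.

For free products of cyclic groups we obtain an exact formula with no threshold. Fix $g\geq1$ and integers $n_0,\dots,n_g\geq2$ which are nonzero in $K$. Put
\[
r_i=\max\{v(\zeta-1)\mid 1\neq\zeta\in\mu_{n_i}\},\qquad \mathbf r=(r_i)_i,\qquad \mathbf r^+=(r_i+v(n_i))_i .
\]
Thus $r_i=\frac{v(p)}{p-1}$ if $v(n_i)>0$, and $r_i=0$ otherwise. A \emph{labeled set} consists of $2g+2$ distinct points $a_0,b_0,\dots,a_g,b_g\in\proj^1(K)$. We attach to it the axes $\Lambda_i=[a_i,b_i]$, coordinates $z_i$ with zero $a_i$ and pole $b_i$, and the groups $G_i=\{z_i\mapsto\zeta z_i\mid\zeta\in\mu_{n_i}\}$.

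\begin{dfn}\label{dfn pattern}
Let $\boldsymbol\varrho=(\varrho_i)_i$ be $\mathbf r$ or $\mathbf r^+$. A labeled set is \emph{$\boldsymbol\varrho$-separated} if the tubes $M_i=\{\eta\mid\delta(\eta,\Lambda_i)\leq\varrho_i\}$ are pairwise disjoint. A \emph{bridge} is then a component of $\Berk\smallsetminus\bigcup_iM_i$ which borders on at least two tubes; we name it by the set $J$ of their indices. The \emph{pattern} of the set is the tree $\Pat$ whose vertices are the indices and the bridges, with $i$ joined to $J$ when $i\in J$.

A labeled set $S$ is \emph{admissible} if it is $\mathbf r$-separated and, for each $i$, the components of $\Berk\smallsetminus M_i$ which meet $S$ lie in distinct $G_i$-orbits.
\end{dfn}

An admissible set $S$ is a transversal for the uniformizing group $G_0*\dots*G_g$ (Proposition \ref{prop pingpong}), so it has a labeled branch set $\B(S)$. Fix a pattern $\Pat$. In the moduli space $M_{0,2g+2}$ of labeled sets modulo $\PGL_2$, let $\Fix_\Pat$ consist of the admissible sets of pattern $\Pat$, and let $\Br_\Pat$ consist of the $\mathbf r^+$-separated sets of pattern $\Pat$. Let $d_i$ be the number of bridges containing $i$. For $i\in J$, put $c_{i,J}=a_j$, where $j$ is the least element of $J\smallsetminus\{i\}$. Finally, set
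\[
S_J=\{a_j,b_j\mid j\in J\},\qquad Q_i(S)=\{0,\infty\}\cup\{z_i(c_{i,J})^{n_i}\mid J\ni i\}.
\]

\begin{thm}[moduli version]\label{thm moduli}
\leavevmode
\begin{enumerate}[(a)]
\item The map $S\mapsto\B(S)$ is a finite \'etale Galois covering $\Fix_\Pat\to\Br_\Pat$ with group $\prod_i\mu_{n_i}^{d_i-1}$. It equals $\Psi\circ\kappa$, where $\kappa$ is the algebraic Kummer covering of \S\ref{sec kummer} and $\Psi$ is an analytic automorphism of $\Br_\Pat$ satisfying $\ord(A,\Psi A)>0$ and $\ord(\Psi A,\Psi A')=\ord(A,A')$ for all $A,A'$.
\item For all $S,S'\in\Fix_\Pat$ we have
\[
\ord(\B(S),\B(S'))=\min\Big\{\min_J\ord(S_J,S'_J),\ \min_i\ord(Q_i(S),Q_i(S'))\Big\}.
\]
\end{enumerate}
\end{thm}

The first sentence of (a) extends the theorem of van der Put and Top to generators of arbitrary orders and to every residue characteristic. To our knowledge, the isometry and the formula in (b) are new even for tame hyperelliptic curves.

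\begin{rmk}\label{rmk limits}
Two cases are left open. For a wild group which is not a free product of cyclic groups, we do not decide whether $ES$ can be replaced by $S$ in Theorem \ref{thm main}(b). When $\nu=\infty$, Theorem \ref{thm tree} and the inequality $t\leq\ord(\B,\B')$ still hold, but we prove no upper bound.
\end{rmk}

\subsection{Outline of the paper}

Elementary properties of the order are collected in \S\ref{sec congruences}. In \S\ref{sec tree} we deduce Theorem \ref{thm tree} from the product formula for theta functions. Theorem \ref{thm main} is proved in \S\ref{sec main}, where we measure the difference of two uniformizations by vector fields and bound these by pairing them with quadratic differentials. That pairing is borrowed from complex Teichm\"uller theory, as used for instance in \cite{DH}, and the threshold $r$ enters as it does in the $p$-adic mean value theorem \cite{Rob}. We prove Theorem \ref{thm moduli} in \S\ref{sec cyclic}. In \S\ref{sec consequences} we return to superelliptic curves and show that our bounds are sharp.

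\section{Congruences between configurations of points}\label{sec congruences}

Moving $a,b$ to $0,\infty$ shows that, for distinct $a,b,c,d$,
\begin{equation}\label{eq distance}
\delta([a,b],[c,d])=\max\{0,\ v((a,b;c,d)-1)\}.
\end{equation}
The order of a bijection is unchanged by inversion and by composition with elements of $\PGL_2(K)$, and $\ord(f_1\circ f_2)\geq\min\{\ord(f_1),\ord(f_2)\}$.

\begin{lemma}\label{lemma lipschitz}
Let $t>0$, and suppose that $f:A\to A'$ fixes $\infty\in A$. If
\begin{equation}\label{eq lipschitz}
v\big((fx-x)-(fy-y)\big)\geq t+v(x-y)
\end{equation}
for all $x,y\in A\smallsetminus\{\infty\}$, then $\ord(f)\geq t$. The converse holds if $f$ fixes two further points.
\end{lemma}

\begin{proof}
Put $\Delta(x,y)=(fx-fy)/(x-y)$. Condition (\ref{eq lipschitz}) says that $\Delta(x,y)$ lies in the group $\{u\mid v(u-1)\geq t\}$. Each quotient in Definition \ref{dfn order} is a product of terms $\Delta^{\pm1}$, which gives the first claim. Conversely, $\Delta(x,y)/\Delta(x,y')$ is the quotient belonging to $(x,\infty;y,y')$. So if $\ord(f)\geq t$, all values of $\Delta$ agree modulo this group, and one of them is $1$.
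\end{proof}

\begin{lemma}\label{lemma gluing}
Let $A=A_1\cup A_2$ with $\#(A_1\cap A_2)\geq3$. Suppose that $[x,y]$ meets $\Sigma_{A_1\cap A_2}$ whenever $x\in A_1\smallsetminus A_2$ and $y\in A_2\smallsetminus A_1$. Then every bijection $f:A\to A'$ satisfies $\ord(f)=\min\{\ord(f|_{A_1}),\ord(f|_{A_2})\}$.
\end{lemma}

\begin{proof}
Let $t$ be the minimum, which we may suppose positive. Normalize $f$ to fix three points of $A_1\cap A_2$, one of them $\infty$. Then (\ref{eq lipschitz}) holds on $A_1$ and on $A_2$. For $x,y$ as in the statement, the hypothesis gives $m\in A_1\cap A_2$ in the smallest closed disc containing $x$ and $y$. The inequalities for $(x,m)$ and $(m,y)$ imply the one for $(x,y)$.
\end{proof}

The \emph{class} of $A\in M_{0,n}(K)$ is the set of $A'$ with $\ord(A,A')>0$. The valuation of each cross-ratio is constant on a class.

\begin{lemma}\label{lemma schwarz}
Each class is an open polydisc. If $F$ is analytic on a class and $v(F)\geq0$ there, then $v(F(A')-F(A))\geq\ord(A,A')$ for all $A,A'$ in it. An analytic isomorphism between two classes preserves $\ord$.
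\end{lemma}

\begin{proof}
Write $A=\{\infty,x_1,\dots,x_{n-1}\}$, and normalize $A'$ to have the same first three points. For $l\geq3$, choose $j(l)<l$ maximizing $v(x_l-x_{j(l)})$, and put
\[
y_l=\frac{x'_l-x'_{j(l)}}{x_l-x_{j(l)}}-1.
\]
For $i<l$, both $v(x_l-x_{j(l)})$ and $v(x_{j(l)}-x_i)$ are at least $v(x_l-x_i)$. By induction on $l$, condition (\ref{eq lipschitz}) holds if and only if $v(y_l)\geq t$ for all $l$. So the $y_l$ identify the class with the open unit polydisc, and $\ord(A,A')=\min_lv(y_l)$. The power series of $F$ has integral coefficients, which gives the second claim. Applying it to cross-ratios of the image, divided by their values at one point, shows that an analytic map between classes cannot decrease $\ord$. The last claim follows.
\end{proof}

\section{The tree of branch points}\label{sec tree}

In this section $G$ is a uniformizing group, and we prove Theorem \ref{thm tree}.

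\subsection{Optimal transversals}

By a \emph{vertex} we mean a point of $R$ or a point at which $\Sigma_R$ has at least three directions.

\begin{prop}\label{prop quotient}
With these vertices, $\Sigma_R$ is a locally finite simplicial tree. The group $G$ acts on it without inversions and with finitely many orbits of edges, and $\pi$ induces a homeomorphism $\Sigma_R/G\to\Sigma_\B$.
\end{prop}

\begin{proof}
Let $A\subset R$ be the union of a transversal and its images under a finite set of generators. The union of the translates of $\Sigma_A$ is connected and contains $R$, so it equals $\Sigma_R$. Since $\Sigma_A$ is compact in $\Omega$, it meets only finitely many of these translates. This proves the finiteness claims.

Let $\eta\in\Sigma_R\smallsetminus R$ and $1\neq\gamma\in G_\eta$. A fixed point of $\gamma$ in $\proj^1(K)$ lies in $R\cup\mathcal L$, hence in the closure of $R$. So $\gamma$ fixes a direction of $\Sigma_R$ at $\eta$. In particular there are no inversions. A finite group acting transitively on a set with at least two elements contains an element without fixed points. Hence $G_\eta$ has at least two orbits of directions of $\Sigma_R$ at $\eta$.

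The finite graph $\Sigma_R/G$ embeds in $\Berk$, so it is a tree. It contains $\B$, and we have just shown that it has no other leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tree}(a)]
The quotient tree lifts isomorphically to a subtree of $\Sigma_R$ \cite[\S I.3.1]{Ser}. The leaves of a lift form an optimal transversal. For any transversal $S$, optimality says that the simplicial map $\Sigma_S\to\Sigma_R/G$ is locally injective. For a map of trees this is equivalent to injectivity. The image is connected and contains $\B$, so the map is always surjective.
\end{proof}

For optimal $S$, it follows that every edge of $\Sigma_R$ is a translate of an edge in $\Sigma_S$, and that
\begin{equation}\label{eq strict}
\eta\in\Sigma_S\text{ and }\gamma\eta\in\Sigma_S\quad\Longrightarrow\quad\gamma\eta=\eta .
\end{equation}
Thus $E=\{\gamma\mid\gamma\Sigma_S\cap\Sigma_S\neq\varnothing\}$. This set is finite and consists of elements of finite order. It generates $G$ because $\Sigma_R$ is connected.

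\subsection{Theta functions}

For any finitely generated discontinuous group, and for $b,c,d\in\Omega(K)$ in distinct orbits, the product
\begin{equation}\label{eq theta}
\Theta(z)=\prod_{\gamma\in G}(z,b;\gamma c,\gamma d)
\end{equation}
converges locally uniformly to a meromorphic function on $\Omega$ \cite[Chapter II]{GvdP}. Reindexing gives $\Theta(\gamma z)=\Theta(\gamma b)\Theta(z)$. This cross-ratio form of the classical theta function is also the one used in \cite{KMMP}. The next lemma is well known for the groups of \cite{Y2}.

\begin{lemma}\label{lemma theta}
For a uniformizing group we have $\Theta(z)=(\pi z,\pi b;\pi c,\pi d)$.
\end{lemma}

\begin{proof}
The two sides have the same divisor, so their quotient is a unit on $\Omega$ which transforms by a character of $G$. The character has finite order because $E$ generates $G$. A power of the quotient therefore descends to a regular function on $\proj^1$ and is constant. As $\Omega$ is connected, the quotient is constant, and its value at $b$ is $1$.
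\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tree}(b),(c)]
Let $S$ be optimal, and let $a,b,c\in S$ be distinct. Part (a) shows that $\pi$ maps $[a,b]$ homeomorphically to $[\pi a,\pi b]$. Arc length on the latter path is measured by the valuation of the coordinate $(\,\cdot\,,\pi c;\pi a,\pi b)$, whose pullback is $\prod_\gamma(z,c;\gamma a,\gamma b)$. The valuation of the factor indexed by $\gamma$ has slope $1$ along $\gamma[a,b]$ toward $\gamma a$, and it is locally constant off that path. By (\ref{eq strict}), $\gamma$ is the identity on $[a,b]\cap\gamma[a,b]$. So at an interior point $x$ of an edge in $[a,b]$, the factor contributes slope $1$ toward $a$ if $\gamma\in G_x$, and slope $0$ otherwise.

Hence $\pi$ multiplies length along each edge of $\Sigma_S$, and therefore along each edge of $\Sigma_R$, by the order of its stabilizer. Every integral in (b) is thus at least $\delta(\pi\eta,\pi\eta')$. Equality holds when $\eta$ and $\gamma\eta'$ lie in one translate of $\Sigma_S$, which can always be arranged. This proves (b).

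Part (c) follows from Lemma \ref{lemma theta} and (\ref{eq distance}). The infimum is positive because two disjoint translates of $\Sigma_S$ are separated by an edge, and the edges have only finitely many lengths.
\end{proof}

\section{Proof of the congruence theorem}\label{sec main}

We now prove Theorem \ref{thm main}. In \S\ref{sec local} we give a local criterion for the order of $f$. In \S\ref{sec fields} we construct and estimate the vector fields which yield part (a), and in \S\ref{sec tame} we prove part (b).

The theorem is unaffected by extending $K$, so we assume in this section that $v(K^\times)=\rr$. We fix an optimal transversal $S$.

\subsection{A local criterion}\label{sec local}

A \emph{chart} at a point $\eta$ of Type II is a coordinate $z$ on $\proj^1$ for which $\eta$ is the Gauss point. We write $v_\eta$ for the valuation at $\eta$. For $t>0$, let
\[
U_\eta(t)=\{h\in\PGL_2(K)\mid v_\eta(h(z)-z)\geq t\}.
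\]
In the chart, this is the group of integral matrices congruent to $1$ modulo elements of valuation $\geq t$. It is normal in the stabilizer of $\eta$, does not depend on the chart, and preserves each component of $\Berk\smallsetminus\{\eta\}$.

For a triple $T$ of distinct points in the domain of a bijection $f$, let $\sigma_T\in\PGL_2(K)$ be the map agreeing with $f$ on $T$. We say that $T$ \emph{passes through} $\eta$ if $\eta\in\Sigma_T\smallsetminus T$.

\begin{lemma}\label{lemma triples}
If $f:A\to A'$ has order $\geq t>0$ and $T_1,T_2\subset A$ pass through $\eta$, then $\sigma_{T_1}^{-1}\sigma_{T_2}\in U_\eta(t)$.
\end{lemma}

\begin{proof}
Suppose first that the triples share points $a,b$ with $\eta\in[a,b]$. Then $\sigma_{T_1}^{-1}\sigma_{T_2}$ fixes $a$ and $b$, and its multiplier is $1$ or one of the quotients in Definition \ref{dfn order}. So it lies in $U_\eta(t)$. Thus each pair $\{a,b\}$ separated by $\eta$ determines a coset $\sigma_TU_\eta(t)$, where $T\supset\{a,b\}$. Two such pairs with a common point lie in one triple and so determine the same coset. These pairs are the edges of a complete multipartite graph, which is connected.
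\end{proof}

A \emph{frame} is an ordered triple contained in a translate of $S$. Every edge of $\Sigma_R$ lies in $\Sigma_T$ for some frame $T$. For a $\rho$-equivariant $f$ we have $\sigma_{\gamma T}=\rho(\gamma)\sigma_T\gamma^{-1}$.

\begin{prop}\label{prop local}
Let $f:R\to R'$ be any $\rho$-equivariant bijection. For any $t>0$, the following are equivalent.
\begin{enumerate}[(i)]
\item We have $\ord(f)\geq t$.
\item We have $\ord(f|_S)\geq t$, and for each vertex $\eta\in\Sigma_S\smallsetminus S$ and each $\gamma\in G_\eta$, some frame $T\subset S$ through $\eta$ satisfies $\sigma_T^{-1}\sigma_{\gamma T}\in U_\eta(t)$.
\item We have $\sigma_{T_1}^{-1}\sigma_{T_2}\in U_\eta(t)$ whenever two frames $T_1,T_2$ pass through a vertex $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lemma triples} shows that (i) implies (ii). Assume (ii). In proving (iii), we may suppose by equivariance that $T_1\subset S$ and $T_2\subset\gamma S$. Then $\gamma\in G_\eta$ by (\ref{eq strict}). Take $T$ as in (ii). Lemma \ref{lemma triples}, applied to $f|_S$ and $f|_{\gamma S}$, compares $T_1$ with $T$ and $\gamma T$ with $T_2$. This gives (iii).

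Assume (iii). Suppose that $D$ is a component of $\Berk\smallsetminus\{\eta\}$ and $h\in U_\eta(t)$. The permutation of $\proj^1(K)$ which is $h$ on $D$ and the identity elsewhere has order $\geq t$. Indeed, in a chart with $D=\{v(z)>0\}$, the coefficients of the power series $h(z)-z$ have valuation $\geq t$, so Lemma \ref{lemma lipschitz} applies.

Let $A\subset R$ have four elements. For each of the finitely many edges $e$ of $\Sigma_R$ in $\Sigma_A$, choose a frame $T(e)$ with $e\subset\Sigma_{T(e)}$. Fix one of these edges, $e_0$. For $e\neq e_0$, let $e^-$ be the edge preceding $e$ on the way from $e_0$. Let $\eta_e$ be their common vertex, and let $D_e$ be the component of $\Berk\smallsetminus\{\eta_e\}$ which meets $e$. Let $\beta_e$ be $\sigma_{T(e^-)}^{-1}\sigma_{T(e)}$ on $D_e$ and the identity elsewhere. By the previous paragraph, $\beta_e$ has order $\geq t$.

Apply the maps $\beta_e$ in order of decreasing combinatorial distance from $e_0$, and then apply $\sigma_{T(e_0)}$. The discs at a given distance are disjoint, and $\beta_e$ preserves $D_e$. So a point $a\in A$ is acted on only by the maps belonging to the edges between $e_0$ and $a$. The composite telescopes to $\sigma_{T(e)}(a)$, where $e$ is the edge ending at $a$. This equals $f(a)$, since $a\in T(e)$. Hence $f|_A$ has order $\geq t$, which proves (i).
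\end{proof}

\subsection{The vector fields comparing two uniformizations}\label{sec fields}

We now assume the hypotheses of Theorem \ref{thm main} and put $s=\ord(\B,\B')$. Comparing the products in Lemma \ref{lemma theta} factor by factor gives $s\geq t$. For the upper bound, we suppose that $t<\infty$ and $s>t+\nu$, so that
\begin{equation}\label{eq tstar}
t^*:=\min\{2t-r,\ s-\nu\}>t .
\end{equation}
We will reach a contradiction by showing that $\ord(f)\geq t^*$.

For a tensor $F(z)(dz)^j$ which is meromorphic near $\eta$, we define its valuation at $\eta$ to be $v_\eta(F)$, where $z$ is a chart at $\eta$. This is independent of the chart and additive in products. Vector fields are the case $j=-1$. We write $O(u)$ for a term with $v_\eta\geq u$. The form $\omega_{x,y}=d\log\frac{z-x}{z-y}$ satisfies
\begin{equation}\label{eq omega}
v_\eta(\omega_{x,y})=\delta(\eta,[x,y]).
\end{equation}

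Let $D$ be an open disc with boundary point $\eta$, and choose a chart with $D=\{v(z)>0\}$. A $1$-form $\omega$ which is meromorphic near $\eta$ has an expansion $\sum_jc_jz^j\,dz/z$ on some annulus $0<v(z)<L$, and one sets $\Res_D\omega=c_0$. Then
\begin{equation}\label{eq residue}
v(\Res_D\omega)\geq v_{\eta'}(\omega)
\end{equation}
for $\eta'=\eta$ and for every $\eta'$ on the skeleton of that annulus. We use the residue theorem \cite[\S2.3]{FvdP} in the following form. If $Y$ is the complement of finitely many disjoint open discs and $\omega$ is meromorphic near $Y$, then the residues of $\omega$ at the points of $Y$ and at the discs sum to zero.

For a frame $T=(a,b,c)$, let $\tau_T\in\PGL_2(K)$ agree with the bijection $\B\to\B'$ on $\pi(T)$. With $\pi'$ the quotient map for $G'$, define
\[
\pi_T=\tau_T^{-1}\circ\pi'\circ\sigma_T,\qquad w_T=(\,\cdot\,,\pi c;\pi a,\pi b),\qquad
\xi_T=\frac{w_T\circ\pi-w_T\circ\pi_T}{d(w_T\circ\pi_T)} .
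\]
Only finitely many components of $\Berk\smallsetminus\Sigma_T$ meet $R$. They are open discs, and we let $Y_T$ be the complement of their union.

\begin{lemma}\label{lemma regular}
The vector field $\xi_T$ is analytic on $Y_T$ and vanishes on $T$.
\end{lemma}

\begin{proof}
The map $\tilde f=\sigma_T^{-1}\circ f$ fixes $T$ and has positive order. By (\ref{eq distance}), it keeps each point of $R\smallsetminus T$ in its component of $\Berk\smallsetminus\Sigma_T$. Hence $Y_T$ meets both $R$ and $\sigma_T^{-1}(R')$ exactly in $T$, and it contains no accumulation point of either set. So $\pi$ and $\pi_T$ are defined on $Y_T$. On $Y_T\smallsetminus T$ they are unramified and avoid $\pi(T)$, so $\xi_T$ is analytic there. At a point of $T$ the two maps have the same value and the same ramification index, which is nonzero in $K$. Comparing the orders of the numerator and denominator shows that $\xi_T$ vanishes there.
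\end{proof}

\begin{lemma}\label{lemma close}
Let $T$ be a frame through $\eta$. Take charts $z$ at $\eta$ and $w$ at $\pi(\eta)$, and put $P=w\circ\pi$, $P_T=w\circ\pi_T$ and $\partial=d/dz$. Then
\[
v_\eta(P-P_T)\geq t,\qquad 0\leq v_\eta(\partial P_T)\leq\nu,\qquad \xi_T=(1+O(t))\,\frac{P-P_T}{\partial P_T}\,\partial .
\]
In particular, $v_\eta(\xi_T)\geq t-\nu$.
\end{lemma}

\begin{proof}
The first two claims depend neither on the charts nor on the ordering of $T$. To prove them, we assume that $\eta\in[a,b]$ and use the coordinate $y$ in which $(a,b,c)=(0,\infty,1)$. Constant multiples of $y$ and $w_T$ then serve as charts. Lemma \ref{lemma theta} gives
\[
\Theta:=w_T\circ\pi=\prod_\gamma(y,1;\gamma a,\gamma b),\qquad
\Theta_T:=w_T\circ\pi_T=\prod_\gamma(y,1;\tilde f\gamma a,\tilde f\gamma b).
\]
For $x\in R\smallsetminus T$, both $\tilde fx/x$ and $(1-\tilde fx)/(1-x)$ are quotients of cross-ratios, so they are $1+O(t)$. Since $v_\eta(y-x)\leq v(x)$, we also have $(y-\tilde fx)/(y-x)=1+O(t)$. Therefore $\Theta_T/\Theta=1+O(t)$, which is the first claim.

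The same estimate holds all along $[a,b]$. So on a thin annulus along $[a,b]$ ending at $\eta$, the valuations of $\Theta_T$ and $\Theta$ have the same slope. By Theorem \ref{thm tree}(b), this slope is the order $n$ of a finite subgroup of $G$. The constant Laurent coefficient of $d\log\Theta_T/d\log y$ is then $n$, so this function has valuation at most $v(n)\leq\nu$ at $\eta$. That valuation equals $v_\eta(\partial P_T)$. It is nonnegative because $\partial$ does not decrease $v_\eta$.

Finally, replacing $w$ by $w_T$ multiplies $(P-P_T)/dP_T$ by $(P_T-e)/(P-e)$, where $e$ is the pole of $w_T$ in the coordinate $w$. The factor is $1$ if $e=\infty$. Otherwise it is $1+O(t)$, because $v_\eta(P-e)\leq0$.
\end{proof}

\begin{lemma}\label{lemma change}
Let $T_1,T_2$ be frames through $\eta$, and let $z$ be a chart at $\eta$. Put $h=\sigma_{T_1}^{-1}\sigma_{T_2}$ and $X=h(z)-z$. Then
\[
v_\eta(\xi_{T_1}-\xi_{T_2}-X\partial)\geq\min\{t^*,\ t+v_\eta(\xi_{T_1})\}.
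\]
\end{lemma}

\begin{proof}
Write $P_i=P_{T_i}$ and $m=\tau_{T_2}^{-1}\tau_{T_1}$, so that $P_2=m\circ P_1\circ h$. Lemma \ref{lemma triples}, applied to $R$ and to $\B$, gives $h\in U_\eta(t)$ and $m\in U_{\pi(\eta)}(s)$. The Hasse derivatives $\partial^{[j]}$ do not decrease $v_\eta$. So Taylor's formula and the chain rule give
\begin{equation}\label{eq taylor}
P_2=P_1+X\,\partial P_1+\sum_{j\geq2}X^j\,\partial^{[j]}P_1+O(s),\qquad \partial P_2=(1+O(t))\,\partial P_1 .
\end{equation}
We claim that
\[
v_\eta(\partial^{[j]}P_1)\geq v_\eta(\partial P_1)-(j-1)r .
\]
If $\nu=0$, this holds because $v_\eta(P_1)=v_\eta(\partial P_1)=0$. Otherwise it follows from $j\,\partial^{[j]}=\partial^{[j-1]}\partial$ and $v(j)\leq(j-1)\frac{v(p)}{p-1}$.

After division by $\partial P_1$, the $j$th term of the sum in (\ref{eq taylor}) therefore has valuation at least $jt-(j-1)r\geq2t-r$. The term $O(s)$ becomes $O(s-\nu)$ by Lemma \ref{lemma close}. Hence
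\[
\frac{P-P_2}{\partial P_2}=(1+O(t))\Big(\frac{P-P_1}{\partial P_1}-X+O(t^*)\Big).
\]
As $X=O(t)$ and $2t\geq t^*$, the result follows from the last formula of Lemma \ref{lemma close}.
\end{proof}

The bound $t-\nu$ in Lemma \ref{lemma close} may be negative. The central step is that it improves itself.

\begin{prop}\label{prop small}
We have $v_\eta(\xi_T)\geq t^*$ whenever a frame $T$ passes through $\eta$.
\end{prop}

\begin{proof}
Let $u\geq t-\nu$ be the infimum of all these valuations; we may assume that it is finite. Choose $\ell>0$ smaller than the length of every edge of $\Sigma_R$.

Fix a frame $T$ through a point $\eta_0$, and name its elements $x,y,x'$ so that $\eta_0\in[x,y]$. The function $\xi_T\omega_{x,y}$ has valuation $v_{\eta_0}(\xi_T)$ throughout all but finitely many residue discs at $\eta_0$. Choose a $K$-point $z_0\in Y_T\smallsetminus T$ at which it has this valuation, and put $q=\omega_{x,y}\,\omega_{z_0,x'}$. By Lemma \ref{lemma regular}, the $1$-form $\xi_Tq$ has no pole on $Y_T$ other than $z_0$, where its residue is $(\xi_T\omega_{x,y})(z_0)$. The residue theorem gives
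\begin{equation}\label{eq sum}
v_{\eta_0}(\xi_T)\geq\min_Dv(\Res_D\xi_Tq),
\end{equation}
where $D$ runs over the discs removed to form $Y_T$.

Fix such a $D$, with boundary point $\eta\in\Sigma_T$, and take a chart with $D=\{v(z)>0\}$. Let $e$ be the edge of $\Sigma_R$ which enters $D$ from $\eta$, and choose a frame $T_2$ with $e\subset\Sigma_{T_2}$. With $X$ as in Lemma \ref{lemma change} for $T_1=T$, write
\[
\xi_Tq=\xi_{T_2}q+(X\partial)q+(\xi_T-\xi_{T_2}-X\partial)q .
\]
The first term is analytic on the open annulus whose skeleton is the interior of $e$. Apply (\ref{eq residue}) at the point of $e$ at distance $\ell$ from $\eta$. There $q$ has valuation $\geq\ell$ by (\ref{eq omega}), so the residue has valuation $\geq u+\ell$. The second term is analytic on all of $D$, so its residue is zero. The residue of the third term has valuation $\geq\min\{t^*,t+u\}$, by Lemma \ref{lemma change} and (\ref{eq residue}) at $\eta$.

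Inserting these bounds in (\ref{eq sum}) and taking the infimum over $T$ and $\eta_0$ gives
\[
u\geq\min\{u+\ell,\ u+t,\ t^*\}.
\]
Since $\ell$ and $t$ are positive, $u\geq t^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(a)]
By Proposition \ref{prop small} and Lemma \ref{lemma change}, we have $\sigma_{T_1}^{-1}\sigma_{T_2}\in U_\eta(t^*)$ for any two frames through any point $\eta$. Proposition \ref{prop local} gives $t=\ord(f)\geq t^*$, which contradicts (\ref{eq tstar}).
\end{proof}

\subsection{Reading the order from finitely many points}\label{sec tame}

\begin{proof}[Proof of Theorem \ref{thm main}(b)]
All triples in Proposition \ref{prop local}(ii) lie in $ES$. The first claim therefore follows from that proposition and Lemma \ref{lemma triples}.

Now let $G$ be tame, and suppose that $\ord(f|_S)>t$. Fix a vertex $\eta\in\Sigma_S\smallsetminus S$, and put $U_\eta(t^+)=\bigcup_{t'>t}U_\eta(t')$. Choose $\varpi\in K$ of valuation $t$. Reducing $\varpi^{-1}(h(z)-z)\partial$ identifies $U_\eta(t)/U_\eta(t^+)$, compatibly with the action of $G_\eta$, with the space of global vector fields on $\proj^1_k$. We denote reduction at $\eta$ by a bar.

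After conjugating $G'$, we may assume that $\sigma_{T_0}=1$ for one frame $T_0\subset S$ through $\eta$. Each triple $T\subset R$ through $\eta$ then gives a vector field $X_T$, the class of $\sigma_T$. For $x\in T$, the value $X_T(\bar x)$ is the leading term of the displacement from $x$ to $f(x)$, so it is independent of $T$. It depends only on $\bar x$, because two points with the same reduction lie in a common triple through $\eta$. Call this value $V(\bar x)$. By our supposition and Lemma \ref{lemma triples}, we have $X_T=0$ for $T\subset S$. Hence $V(\bar a)=0$ for $a\in S$.

For $\gamma\in G_\eta$, let $C(\gamma)$ be the class of $\rho(\gamma)\gamma^{-1}=\sigma_{\gamma T_0}$. It equals $X_{\gamma T}$ for every $T\subset S$ through $\eta$. So its value at $\gamma\bar a$ is $V(\gamma\bar a)$ for each $a\in S$. In particular, $C(\gamma)$ vanishes at $\bar a$ if $\gamma$ fixes $\bar a$. The map $C$ is a cocycle and $\#G_\eta$ is invertible in $k$, so $C(\gamma)=Z-\gamma_*Z$ for some vector field $Z$. If $\gamma\neq1$ fixes $\bar a$, its multiplier there differs from $1$ by tameness, and so $Z(\bar a)=0$.

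The tame group $G_\eta$ acts faithfully on $\proj^1_k$. The fixed points there of a nontrivial element are the reductions of its fixed points in $\proj^1(K)$, so they are directions of $\Sigma_R$. Every non-free orbit therefore contains some $\bar a$ with $a\in S$. If $G_\eta$ is not cyclic, there are three non-free orbits by Riemann--Hurwitz, and $Z=0$. If $G_\eta$ is cyclic and nontrivial, then $Z$ vanishes at its two fixed points and is invariant. In all cases $C=0$.

There are finitely many pairs $(\eta,\gamma)$, so Proposition \ref{prop local}(ii) holds for some $t'>t$. This contradicts $\ord(f)=t$. Hence $\ord(f|_S)=t$, and part (a) finishes the proof.
\end{proof}

\section{Free products of cyclic groups}\label{sec cyclic}

This section proves Theorem \ref{thm moduli}. We check that admissible sets define uniformizing groups, construct $\kappa$, and then compare $\kappa(S)$ with $\B(S)$.

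\subsection{Admissible sets}

In the coordinate $z_i$, the components of the complement of the tube of radius $\varrho_i$ about $\Lambda_i$ are the discs $\{v(z_i/u-1)>\varrho_i\}$ with $u\in K^\times$. For $\varrho_i=r_i$, the group $G_i$ permutes them freely. The next proposition is a ping-pong argument; compare \cite[Lemma 3.16]{Y1}.

\begin{prop}\label{prop pingpong}
Let $S$ be admissible. Put $G=\langle G_0,\dots,G_g\rangle$ and $\epsilon=\min_{i\neq j}\delta(M_i,M_j)$.
\begin{enumerate}[(a)]
\item A nontrivial element of $G_i$ moves $\Sigma_S\smallsetminus M_i$ off $\Sigma_S$. If $\gamma$ is a reduced word of length $m\geq2$ in the $G_i$, then $\delta(\Sigma_S,\gamma\Sigma_S)\geq(m-1)\epsilon$.
\item The group $G$ is the free product of the $G_i$. It is a uniformizing group, and $S$ is a transversal.
\item The set $S$ is optimal if and only if
\begin{equation}\label{eq optimal}
v(z_i(x)/z_i(y)-\zeta)\leq v(z_i(x)/z_i(y)-1)
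\end{equation}
for all $i$, all $\zeta\in\mu_{n_i}$ and all $x,y\in S\smallsetminus\{a_i,b_i\}$. This is automatic if each $n_i$ is prime or has $v(n_i)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O_i$ be the union of the components of $\Berk\smallsetminus M_i$ which meet $S$. It contains $\Sigma_S\smallsetminus M_i$ and all the other tubes, and it is disjoint from its images under nontrivial elements of $G_i$. This gives the first claim of (a).

Write $\gamma=\gamma_1\cdots\gamma_m$ with $1\neq\gamma_l\in G_{i_l}$ and $i_l\neq i_{l+1}$. Put $N_l=\gamma_1\cdots\gamma_{l-1}M_{i_l}$. Consecutive sets $N_l$ are at distance $\geq\epsilon$, and $N_{l-1}$ and $N_{l+1}$ lie in different components of the complement of $N_l$. So the shortest path from $N_1$ to $N_m$ has length $\geq(m-1)\epsilon$. It leaves $N_1$ through $\gamma_1O_{i_1}$, which misses $\Sigma_S$. It reaches $N_m$ through $\gamma\gamma_m^{-1}O_{i_m}$, which misses $\gamma\Sigma_S$. Every path from $\Sigma_S$ to $\gamma\Sigma_S$ therefore contains it. This proves (a), and it shows that the product is free.

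The tree $\Sigma=G\Sigma_S$ is connected, and by (a) it meets each ball about a point $\eta\in\Sigma_S\smallsetminus S$ in a finite tree. Let $z\in\proj^1(K)$. Either $[\eta,z]\smallsetminus\{z\}\subset\Sigma$, in which case the same holds for every $\gamma z$, or $[\eta,z]$ leaves $\Sigma$ at a point $\eta'$. In the second case $[\eta,\gamma z]\supset[\eta,\gamma\eta']$, and $\delta(\eta,\gamma\eta')\to\infty$. So for any $L$, all but finitely many of the paths $[\eta,\gamma z]$ begin with a segment of length $L$ in $\Sigma$. The orbit of $z$ is thus totally bounded, and its closure is compact. Only finitely many translates of $\Sigma_S$ meet $\Sigma_S$, so each $a\in S$ lies in an open disc $D$ with $D\cap\Sigma\subset\Sigma_S$. If $\gamma z\in D$, then the point of $\Sigma$ closest to $\gamma z$ lies in $\Sigma_S$. By (a) this happens for only finitely many $\gamma$. Hence $G$ is discontinuous and $S\subset\Omega$.

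Take $b,c,d\notin GS$ in (\ref{eq theta}). Evaluation at $a_i$ shows that $\Theta$ is invariant under $G_i$, hence under $G$. It descends to a function with one simple pole, so $\Omega/G\cong\Berk$. An element of finite order in a free product is conjugate into a factor, so $R=GS$. By (a), the points of $S$ are pairwise inequivalent. This proves (b).

By (a) and Theorem \ref{thm tree}(a), optimality means that no element of any $G_i$ sends a point of $\Sigma_S$ to a different point of $\Sigma_S$. In the coordinate $z_i$, the points of $\Sigma_S\smallsetminus\Lambda_i$ are the closed discs which contain some $z_i(y)$ and do not contain $0$. So the condition is that any such disc containing $z_i(x)$ and $\zeta z_i(y)$ also contains $z_i(y)$. This is (\ref{eq optimal}). If $n_i$ is prime or $v(n_i)=0$, then $v(\zeta-1)=r_i$ for all $\zeta\neq1$. Admissibility bounds the left side of (\ref{eq optimal}) by $r_i$ for such $\zeta$, and the inequality follows.
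\end{proof}

\subsection{The Kummer covering}\label{sec kummer}

Let $\Sep_\Pat(\boldsymbol\varrho)\subset M_{0,2g+2}$ consist of the $\boldsymbol\varrho$-separated sets of pattern $\Pat$. Separation means that $v(z_i(a_j)/z_i(b_j)-1)>\varrho_i+\varrho_j$ for $i\neq j$. The pattern is specified by saying, for distinct $i,j,l$, whether $v(z_i(a_j)/z_i(a_l)-1)>\varrho_i$. So this space is cut out by finitely many inequalities on valuations of cross-ratios. In particular, it is an admissible open set and a union of classes.

For $A\in\Sep_\Pat(\boldsymbol\varrho)$, we attach a \emph{block} to each vertex of $\Pat$:
\[
A_J=\{a_j,b_j\mid j\in J\},\qquad A_{(i)}=\{a_i,b_i\}\cup\{c_{i,J}\mid J\ni i\}.
\]
The block $A_J$ lies in the space $\St_J(\boldsymbol\varrho)\subset M_{0,2\#J}$ of separated sets with a single bridge. The block $A_{(i)}$ is described by the numbers $u_J=z_i(c_{i,J})$, and it lies in
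\[
V_i(\varrho_i)=\{u\in(K^\times)^{d_i}/K^\times\mid v(u_J/u_{J'}-1)\leq\varrho_i\text{ for }J\neq J'\}.
\]
Let $D_{i,J}$ be the component of $\Berk\smallsetminus M_i$ which contains the bridge $J$.

\begin{lemma}\label{lemma blocks}
Taking blocks gives an isomorphism
\[
\Sep_\Pat(\boldsymbol\varrho)\cong\prod_J\St_J(\boldsymbol\varrho)\times\prod_iV_i(\varrho_i).
\]
For $A\in\Sep_\Pat(\boldsymbol\varrho)$, the order of any bijection $A\to A'$ is the minimum of its orders on the blocks.
\end{lemma}

\begin{proof}
The blocks at the ends of an edge $(i,J)$ share the triple $\{a_i,b_i,c_{i,J}\}$. Since $\Pat$ is a tree, any choice of blocks can be placed on one projective line so that these triples match. The result is unique up to $\PGL_2$ and depends algebraically on the blocks. For distinct $i,j\in J$, the disc $D_{i,J}$ contains the complement of $D_{j,J}$, and hence it contains $M_j$ and every $D_{j,J'}$ with $J'\neq J$. By induction, $D_{i,J}$ contains all the tubes on the $J$-side of the edge $(i,J)$. So the assembled set is separated with pattern $\Pat$.

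Now cut $\Pat$, or a subtree of it, at an edge $(i,J)$. The unions of the blocks on the two sides intersect in $\{a_i,b_i,c_{i,J}\}$. Their other points lie inside and outside $D_{i,J}$ respectively, and the boundary point of $D_{i,J}$ lies on $[a_i,c_{i,J}]$. The second claim follows from Lemma \ref{lemma gluing} by induction.
\end{proof}

We write $x\approx y$ if $v(x/y-1)>0$. For a cross-ratio $\chi=(a,b;c,d)$ of labeled points, we define a constant $n(\chi)$ as a product over $j$. The $j$th factor is $n_j$ if $\{a_j,b_j\}$ is $\{a,c\}$ or $\{b,d\}$. It is $n_j^{-1}$ if $\{a_j,b_j\}$ is $\{a,d\}$ or $\{b,c\}$, and it is $1$ otherwise.

\begin{lemma}\label{lemma star}
Choose distinct $j_0,j_1\in J$, and normalize $a_{j_0}=\infty$ and $a_{j_1}=0$. Define $\lambda_J$ by keeping every $a_j$ and putting
\[
b_{j_0}\mapsto b_{j_0}/n_{j_0},\qquad b_j\mapsto a_j+n_j(b_j-a_j)\quad(j\neq j_0).
\]
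Then $\lambda_J:\St_J(\mathbf r)\to\St_J(\mathbf r^+)$ is an isomorphism which preserves $\ord$, and $\chi\circ\lambda_J\approx n(\chi)\chi$ for every cross-ratio $\chi$.
\end{lemma}

\begin{proof}
A set lies in $\St_J(\boldsymbol\varrho)$ if and only if the closed discs
\[
\{v(z)\leq v(b_{j_0})+\varrho_{j_0}\},\qquad\{v(z-a_j)\geq v(b_j-a_j)-\varrho_j\}\quad(j\neq j_0)
\]
are pairwise disjoint; they are then the components of the complement of the bridge. These discs do not change when we apply $\lambda_J$ and replace $\mathbf r$ by $\mathbf r^+$. So $\lambda_J$ is an isomorphism.

Up to $\approx$, the map multiplies $b_j-a_j$ by $n_j$ for $j\neq j_0$, divides every finite difference involving $b_{j_0}$ by $n_{j_0}$, and preserves the other differences. This gives the formula for $\chi\circ\lambda_J$. It follows that $\lambda_J$ maps classes onto classes, and Lemma \ref{lemma schwarz} applies.
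\end{proof}

For $u\in K^\times$ we have
\begin{equation}\label{eq power}
v(u-\zeta)\leq r_i\text{ for all }\zeta\in\mu_{n_i}\quad\Longleftrightarrow\quad v(u^{n_i}-1)\leq r_i+v(n_i).
\end{equation}
Indeed, let $\zeta_0\in\mu_{n_i}$ be closest to $u$. For $\zeta\neq\zeta_0$ we have $v(u-\zeta)\leq v(\zeta_0-\zeta)$, with equality if $v(u-\zeta_0)>r_i$. The numbers $v(\zeta_0-\zeta)$ sum to $v(n_i)$, which gives (\ref{eq power}).

Inside $\Sep_\Pat(\mathbf r)$, admissibility is the left side of (\ref{eq power}) for all the ratios $u_J/u_{J'}$ with $J\neq J'$. Using Lemma \ref{lemma blocks}, we may therefore define
\[
\kappa:\Fix_\Pat\longrightarrow\Br_\Pat=\Sep_\Pat(\mathbf r^+)
\]
to be $\lambda_J$ on the factor indexed by $J$, and $(u_J)_J\mapsto(u_J^{n_i})_J$ on the factor indexed by $i$. By (\ref{eq power}), it is a finite \'etale Galois covering with group $W=\prod_i(\mu_{n_i}^{d_i}/\mu_{n_i})$.

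\subsection{Comparison with the branch points}

\begin{lemma}\label{lemma model}
The map $S\mapsto\B(S)$ is $W$-invariant, and $\ord(\kappa(S),\B(S))>0$.
\end{lemma}

\begin{proof}
The group $W$ is generated by the operations which apply an element $\gamma\in G_i$ to the points of $S$ in one disc $D_{i,J}$. Such an operation conjugates some of the groups $G_j$, $j\neq i$, by $\gamma$. It changes neither $G$ nor the orbit of any labeled point, so it preserves $\B(S)$.

Let $a,b,c,d\in S$ be distinct. Lemma \ref{lemma theta}, Proposition \ref{prop pingpong}(a) and (\ref{eq distance}) give
\[
(\pi a,\pi b;\pi c,\pi d)\approx(a,b;c,d)\prod_j\theta_j,\qquad\theta_j=\prod_{1\neq\gamma\in G_j}(a,b;\gamma c,\gamma d).
\]
They also show that $\theta_j\approx1$ unless both $[a,b]$ and $[c,d]$ meet $M_j$.

Suppose that the four points lie in $S_{(i)}$. A tube $M_j$ with $j\neq i$ lies in a disc $D_{i,J}$, which contains at most one of the four points. So only $\theta_i$ contributes, and the right side is
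\[
\prod_{\gamma\in G_i}(a,b;\gamma c,\gamma d)=(z_i(a)^{n_i},z_i(b)^{n_i};z_i(c)^{n_i},z_i(d)^{n_i})
\]
up to $\approx$. This is the corresponding cross-ratio of $\kappa(S)$.

Suppose that the four points lie in $S_J$. A path between two points of $S_J$ meets $M_j$ only if one of its ends is $a_j$ or $b_j$. So $\theta_j\approx1$ unless $\{a_j,b_j\}$ contains one of $a,b$ and one of $c,d$. Say $\{a_j,b_j\}=\{a,c\}$, and put $a=0$ and $c=\infty$. Since $b,d\in D_{j,J}$, we have $v(b/d-1)>r_j$. Hence
\[
\theta_j=\prod_{\zeta\neq1}(1-\zeta b/d)\approx\prod_{\zeta\neq1}(1-\zeta)=n_j .
\]
The other cases follow from the symmetries of the cross-ratio. Thus $\chi(\B(S))\approx n(\chi)\chi(S)\approx\chi(\kappa(S))$, by Lemma \ref{lemma star}.

The bijection $\kappa(S)\to\B(S)$ therefore has positive order on every block, and Lemma \ref{lemma blocks} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm moduli}]
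In the inequalities defining $\Br_\Pat$, replace the strict ones by weak ones with a small positive margin, and also bound the valuations of all cross-ratios. This produces smooth affinoids $Y$ which exhaust $\Br_\Pat$ admissibly. Each of them is a union of classes.

On the affinoid $\kappa^{-1}(Y)$, the number $\epsilon$ of Proposition \ref{prop pingpong} has a positive lower bound, by the maximum principle. So the products in Lemma \ref{lemma theta} converge uniformly there, and $S\mapsto\B(S)$ is analytic. By Lemma \ref{lemma model}, it descends to an analytic map $\Psi:Y\to Y$ with $\ord(A,\Psi A)>0$ for all $A$. Applying the maximum principle to the functions $(\chi\circ\Psi)/\chi-1$ gives a constant $c>0$ with $\ord(A,\Psi A)\geq c$ on $Y$.

For $F\in\mathcal O(Y)$, Lemma \ref{lemma schwarz} now gives
\[
\inf_Yv(\Psi^*F-F)\geq c+\inf_Yv(F).
\]
So $\Psi^*-1$ has operator norm less than $1$ for the supremum norm, which is complete because $Y$ is reduced. Hence $\Psi^*$ is invertible, and $\Psi$ is an automorphism of $Y$. It maps every class onto itself, so it preserves $\ord$ by Lemma \ref{lemma schwarz}. Letting $Y$ grow proves (a).

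It follows that $\ord(\B(S),\B(S'))=\ord(\kappa(S),\kappa(S'))$. The blocks of $\kappa(S)$ are the sets $\lambda_J(S_J)$ and $Q_i(S)$. So Lemmas \ref{lemma blocks} and \ref{lemma star} give (b).
\end{proof}

\section{Branch points of superelliptic curves}\label{sec consequences}

For free products of cyclic groups, Theorem \ref{thm main} can be stated in terms of the fixed points of the generators alone.

\begin{cor}\label{cor cyclic}
Let $S$ be admissible and optimal, and let $S'$ be any labeled set with $t=\ord(S,S')>\max_ir_i$. Then $S'$ is admissible and optimal, and
\[
t\leq\ord(\B(S),\B(S'))\leq t+\max_iv(n_i).
\]
\end{cor}

\begin{proof}
The set $S'$ lies in the class of $S$, so it is $\mathbf r$-separated. Let $u=z_i(x)/z_i(y)$ with $x\neq y$ as in (\ref{eq optimal}), and let $u'$ be its analogue for $S'$. Since $1-u$ is a cross-ratio, we have $v(u'-u)>v(u-1)\geq v(u-\zeta)$. So $v(u'-\zeta)=v(u-\zeta)$ for all $\zeta\in\mu_{n_i}$, and $S'$ is admissible and optimal.

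Let $\rho$ match the elements of $G_i$ and $G_i'$ which have the same multiplier $\zeta$. The stabilizer of $a_i$ and of $b_i$ is $G_i$, so $S\to S'$ extends to a $\rho$-equivariant bijection $f:R\to R'$. An element $\gamma$ fixing a vertex $\eta\in\Sigma_S\smallsetminus S$ lies in some $G_i$. Choose a frame $T=(a_i,b_i,c)\subset S$ through $\eta$. Then $\sigma_T$ conjugates $\gamma$ to $\rho(\gamma)$, so $\sigma_{\gamma T}=\sigma_T$. Proposition \ref{prop local} gives $\ord(f)=t$, and Theorem \ref{thm main} applies.
\end{proof}

\begin{rmk}\label{rmk yelton}
For an admissible set $S$ and $x\in\Sigma_S\smallsetminus S$, Proposition \ref{prop pingpong}(a) gives
\[
\#G_x=1+\#\{(i,\zeta)\mid 1\neq\zeta\in\mu_{n_i},\ \delta(x,\Lambda_i)\leq v(\zeta-1)\}.
\]
Suppose that all $n_i$ equal one prime $n$. Optimality in the sense of \cite[Definition 3.12]{Y1} requires disjoint tubes and forbids a nontrivial element of $G_i$ from carrying a point of $\Sigma_S\smallsetminus M_i$ into $\Sigma_S$; see its use in \cite[\S4.3]{Y2}. Such sets are therefore admissible, and they are optimal in our sense by Proposition \ref{prop pingpong}(c). Here $\#G_x$ is $n$ on the tubes and $1$ elsewhere, so Theorem \ref{thm tree}(a),(b) specializes to \cite[Theorem 1.3]{Y2}. When $v(n)=0$, Corollary \ref{cor cyclic} adds that $\ord(\B(S),\B(S'))=\ord(S,S')$ whenever the right side is positive.
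\end{rmk}

\begin{rmk}\label{rmk sharp}
We finish by showing that Theorem \ref{thm main}(a) is sharp. Let $K$ have characteristic $0$ and residue characteristic $p$, and let all $n_i$ equal a multiple $n$ of $p$. Then $\nu=v(n)$ and $r=\frac{v(p)}{p-1}$. If $g=1$, there is a single bridge, and Theorem \ref{thm moduli}(b) gives $\ord(\B(S),\B(S'))=\ord(S,S')$. So the lower bound is attained.

For $g=2$, choose $u,\varepsilon\in K^\times$ with $v(u)>0$ and $v(\varepsilon)>2r$. Let $S(u)$ consist of the pairs
\[
(0,\infty),\qquad(1,1+\varepsilon),\qquad(u,u+u\varepsilon).
\]
This set is admissible and optimal, with bridges $\{0,1\}$ and $\{0,2\}$. Let $\lambda\in K$ satisfy $t=v(\lambda-1)>0$. Passing from $S(u)$ to $S(\lambda u)$ changes only the block $\{0,\infty,1,u\}$ up to $\PGL_2(K)$, so it has order $t$. The proof of Corollary \ref{cor cyclic}, which uses only $t>0$ for this step, extends it to an equivariant bijection of order $t$. Theorem \ref{thm moduli}(b) gives
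\[
\ord\big(\B(S(u)),\B(S(\lambda u))\big)=v(\lambda^n-1).
\]
For $t>r$ this equals $t+\nu$, so the upper bound is attained. If $\lambda$ is a primitive $p$th root of unity, then $t=r$ and the order is infinite. So the hypothesis $t>r$ cannot be weakened to $t\geq r$.
\end{rmk}

\end{document}
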